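\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theo}{THEOREM}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{dfntn}[theo]{Definition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{ass}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Oc}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\End}{\mathcal{E}nd}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\title[Rigid varieties in one deformation class]{Rigid varieties in the deformation class of a rational homogeneous manifold}
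\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14D15, 14J60; Secondary 14M15, 14M25, 32G05}
\keywords{Rigid varieties, Deformation equivalence, Projective bundles, Fields of moduli}

\begin{document}

\begin{abstract}
Infinitesimally rigid projective varieties lying in a single deformation class are studied. A product of projective spaces is shown to be deformation equivalent to infinitely many rigid toric varieties. A rational homogeneous manifold is then exhibited whose deformation class contains, for every number field $K$, a rigid variety with field of moduli $K$. In particular, the absolute Galois group acts faithfully on the rigid members of this class.
\end{abstract}

\maketitle

\section{Introduction}

Two smooth projective varieties are {\em deformation equivalent} if they can be joined by a finite chain of smooth projective families. A deformation class is thus a connected component of the moduli stack of all smooth projective varieties, and its members share the same differentiable manifold and the same Chern classes.

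The simplest irreducible components of such a class come from {\em rigid} varieties, by which we always mean those with $H^1(X,T_X)=0$. Every small deformation of a rigid variety $X$ is isomorphic to $X$, so $X$ is the general point of a component without moduli. Moreover $X$ is defined over $\overline{\QQ}$, and so it has an arithmetic invariant, its {\em field of moduli}, which is a number field.

In the classical cases a deformation class has at most one rigid member. A rigid variety which is not uniruled is alone in its class, as a consequence of the theorem of Matsusaka and Mumford \cite{MM}. The same holds for projective spaces (see \cite{Siu} for a stronger statement) and, by the work of Hwang and Mok \cite{HM}, for all rational homogeneous manifolds of Picard number one, with the single exception found in \cite{PP}. The rigid rational surfaces are the del Pezzo surfaces of degree at least five (cf.\,\cite{BC}), no two of which are deformation equivalent. Among the projective bundles over $\Pp^1$, whose deformations were determined by Brieskorn \cite{Br}, each class has infinitely many members, but only the balanced one is rigid. Finally, by \cite{KMM} there are only finitely many rigid Fano manifolds in each dimension.

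Projective bundles over bases of higher dimension behave in a more complicated way. Rank-two bundles on $\Pp^2$ with fixed Chern classes fill up infinitely many irreducible families (\cite{St}), and toric $\Pp^1$-bundles over Hirzebruch surfaces can have reducible or non-reduced deformation spaces (\cite{IR}).

On the arithmetic side, the group ${\rm Gal}(\overline{\QQ}/\QQ)$ is known to act faithfully on the irreducible components (\cite{EV}, building on \cite{Va}) and on the connected components (\cite{BCG}) of the moduli spaces of surfaces of general type, and also on Beauville surfaces, which are rigid (\cite{GJ}). In all these results the topological type has to vary, since surfaces of general type with given Chern numbers form a bounded family.

This leaves two finiteness questions, which we have not found treated in the literature:

\vskip 6pt
\noindent
(i) does a deformation class contain only finitely many rigid varieties?

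\vskip 6pt
\noindent
(ii) does the deformation class of a rigid variety bound, or at least restrict, its field of moduli?
\vskip 6pt

In this paper we show that both answers are negative, even for the class of a rational homogeneous manifold. Theorem \ref{thm:toric} gives a product of projective spaces which is deformation equivalent to infinitely many pairwise non-isomorphic rigid toric varieties. Our main result, Theorem \ref{thm:main}, gives one rational homogeneous manifold whose class contains, for {\em every} number field $K$, a rigid variety which is defined over $K$ and has field of moduli exactly $K$. Hence ${\rm Gal}(\overline{\QQ}/\QQ)$ acts faithfully on the rigid members of a single deformation class (cf.\,Corollary \ref{cor:galois}). The dimensions involved are very large, and we have not tried to lower them.

Our varieties are projective bundles. We encode an algebraic number in a rigid configuration of a fixed number of divisors, of unbounded degrees, on $\Pp^1\times\Pp^1$. We turn the configuration into a vector bundle of fixed rank, and then add line bundles which make the sum deformation equivalent to a trivial bundle without creating new deformations. Two of the ingredients have well-known predecessors. Encoding equations by incidences goes back to von Staudt and Mn\"ev \cite{Mn}, and was brought into deformation theory by Vakil \cite{Va}. Realizing representations of quivers by means of exceptional bundles is in the spirit of Bondal \cite{Bo} and Orlov \cite{Or}. Here the topology must stay fixed and, in contrast with \cite{Va}, no auxiliary smooth parameters may be introduced.

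Section \ref{S:not} contains notation and three general lemmas. In Section \ref{S:dec} we construct decomposable bundles on a product of lines which are rigid and deformation equivalent to trivial ones, and we answer (i). Section \ref{S:conf} associates vector bundles to configurations of divisors, and Section \ref{S:alpha} associates a rigid configuration to an algebraic number. Question (ii) is answered in Section \ref{S:main}. Section \ref{S:ex} is devoted to examples.

\section{Notation and Preliminaries}\label{S:not}

We work over $\CC$, and we refer to \cite{H} for standard terminology. We use the following notation.
\begin{itemize}
\item[] $\Pp(\Ec)$ is the projective bundle associated to a vector bundle $\Ec$;
\item[] $[\Ec]$ is the class of $\Ec$ in the Grothendieck group $K_0$;
\item[] $W_\eps:=W\times{\rm Spec}\,\CC[\eps]$, where $\eps^2=0$, for any scheme $W$;
\item[] $X^\sigma$ is the conjugate of a variety $X$ by $\sigma\in{\rm Aut}(\CC)$.
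\end{itemize}
Pull-backs from the factors of a product are often omitted. An {\em infinitesimal automorphism} of $W$ is an automorphism of $W_\eps$ over $\CC[\eps]$ which is the identity on $W$. The {\em field of moduli} of $X$ is the fixed field of the group $\{\sigma\in{\rm Aut}(\CC): X^\sigma\cong X\}$.

\begin{dfntn}
Let $W$ be a smooth projective variety. We denote by $\approx$ the equivalence relation on vector bundles on $W$ generated as follows: $\Ec\approx\Ec'$ whenever $\Ec$ and $\Ec'$ are two members of a family of vector bundles on $W$ parametrized by a connected variety.
\end{dfntn}

If $\Ec\approx\Ec'$, then $\Pp(\Ec)$ and $\Pp(\Ec')$ are deformation equivalent. The relation $\approx$ is compatible with direct sums, tensor products and pull-backs. By scaling the extension class, an exact sequence of vector bundles $0\to\Ec'\to\Ec\to\Ec''\to0$ gives $\Ec\approx\Ec'\oplus\Ec''$.

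\begin{lemma}\label{lem:stable}
Let $\Ec,\Ec'$ be vector bundles on $W$ with $[\Ec]=[\Ec']$. There is an integer $r_0$ such that $\Ec\oplus L^{\oplus r}\approx\Ec'\oplus L^{\oplus r}$ for all $r\ge r_0$ and all line bundles $L$.
\end{lemma}

\begin{proof}
The $\approx$-classes form a monoid under direct sum. The map from vector bundles to the group completion of this monoid is additive on exact sequences, so it factors through $K_0(W)$. Hence $\Ec\oplus\mathcal C\approx\Ec'\oplus\mathcal C$ for some vector bundle $\mathcal C$. Put $c:={\rm rk}\,\mathcal C$ and $\delta:=\dim W$.

Given $L$, choose a line bundle $H$ such that $H\otimes L^{-1}$ and $H\otimes\mathcal C^\vee$ are globally generated. They are then generated by $\delta+1$ and by $\delta+c$ general sections, respectively. So $H$ is a quotient of $L^{\oplus(\delta+1)}$ and $\mathcal C$ is a subbundle of $H^{\oplus(\delta+c)}$. For $r\ge r_0:=(\delta+1)(\delta+c)$ we get $L^{\oplus r}\approx\mathcal C\oplus\mathcal C'$ for some $\mathcal C'$, and the statement follows.
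\end{proof}

Pulling back $\Ec$ by infinitesimal automorphisms of $W$ defines a linear map
$$\kappa_\Ec:H^0(W,T_W)\to H^1(W,\End\,\Ec).$$

\begin{lemma}\label{lem:rigid}
If $H^1(W,T_W)=0$ and $\kappa_\Ec$ is surjective, then $X=\Pp(\Ec)$ is rigid.
\end{lemma}

\begin{proof}
Let $\pi:X\to W$ be the projection. One has $R^i\pi_*T_X=0$ for $i>0$, and an exact sequence
$$0\to(\End\,\Ec)/\Oc_W\to\pi_*T_X\to T_W\to0,$$
which is the Atiyah sequence of $\Ec$ modulo scalars. Up to sign, its coboundary map on $H^0(T_W)$ is $\kappa_\Ec$ followed by the projection onto the direct summand $H^1((\End\,\Ec)/\Oc_W)$. It is therefore surjective, and $H^1(T_X)$ injects into $H^1(T_W)=0$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\Ec,\Ec'$ be vector bundles on $W$ of rank greater than $\dim W+1$. If $\Pp(\Ec)\cong\Pp(\Ec')$, then $\Ec\cong g^*\Ec'\otimes L$ for some $g\in{\rm Aut}(W)$ and some line bundle $L$.
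\end{lemma}

\begin{proof}
Every morphism to $W$ from a projective space of dimension greater than $\dim W$ is constant. So the isomorphism and its inverse map fibers to fibers, and they induce an automorphism $g$ of $W$. One concludes by \cite[II, Ex.\,7.9]{H}.
\end{proof}

We shall use Lemma \ref{lem:iso} together with the Krull--Schmidt theorem \cite{At}: the indecomposable summands of a vector bundle on a projective variety are unique up to order and isomorphism.

\smallskip

Let $\Fl_q$, with $q\ge5$, be the variety of complete flags $V_1\subset\dots\subset V_q=\CC^q$. It carries the line bundles $\xi_i:=V_i/V_{i-1}$. Let $\ell_j$ be any fiber of the $\Pp^1$-bundle which forgets $V_j$, for $1\le j\le q-1$. The line bundle $N_q:=\xi_1\otimes\xi_2^{-1}$ satisfies
\begin{equation}\label{eq:degN}
N_q\cdot\ell_1=-2,\qquad N_q\cdot\ell_2=1,\qquad N_q\cdot\ell_j=0\ \mbox{ for } j\ge3.
\end{equation}
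It is the relative canonical bundle of the first of these $\Pp^1$-bundles, while $N_q^{-1}$ has degree $-1$ on the fibers of the second. Thus
\begin{equation}\label{eq:cohN}
h^0(N_q)=0,\qquad h^1(N_q)=1,\qquad h^i(N_q^{-1})=0\ \mbox{ for all } i.
\end{equation}
The tautological filtration gives
\begin{equation}\label{eq:taut}
\Oc^{\oplus q^2}\approx\bigoplus_{i,j}\xi_i\otimes\xi_j^{-1},
\end{equation}
and both $\Oc$ and $N_q$ occur on the right-hand side.

Finally, let $W$ be a product of copies of $\Pp^1$ and of varieties $\Fl_q$. It is the complete flag variety of a semisimple group of adjoint type. By \cite{De}, $H^1(T_W)=0$ and ${\rm Aut}(W)$ is the automorphism group of that group. Explicitly, an automorphism of $W$ is a permutation of isomorphic factors, composed with a product of automorphisms of the factors. An automorphism of $\Fl_q$ either belongs to $PGL_q$ or exchanges the classes of $\ell_j$ and $\ell_{q-j}$ for all $j$.

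\section{Some decomposable bundles over a product of lines}\label{S:dec}

We say that two line bundles $M,M'$ are {\em orthogonal} if $H^0$ and $H^1$ vanish for both $M'\otimes M^{-1}$ and $M\otimes M'^{-1}$. On a product of lines, the K\"unneth formula shows that $\Oc(a)$ and $\Oc(a')$ are orthogonal as soon as the vector $a-a'$ has at least two positive and at least two negative coordinates.

\begin{prop}\label{prop:R}
There exist a product of lines $Y$, an integer $n>\dim Y+1$, a finite set $\mathcal M$ of line bundles on $Y$, and two direct sums $\Rc$, $\Rc'$ of elements of $\mathcal M$ (with repetitions), such that:
\begin{itemize}
\item[(i)] distinct elements of $\mathcal M$ are orthogonal, and each of them is orthogonal to $\Oc_Y$;
\item[(ii)] $\Rc\approx\Oc_Y^{\oplus n}$ and $\Rc'\approx\Oc_Y^{\oplus(n+1)}$.
\end{itemize}
\end{prop}

\begin{proof}
One has $K_0((\Pp^1)^l)=\ZZ[h_1,\dots,h_l]/(h_1^2,\dots,h_l^2)$, and the class of $\Oc(a)$ is
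$$E(a):=\prod_i(1+a_ih_i).$$
The same formula defines $E(a)\in K_0\otimes\RR$ for real vectors $a$. We first write $1$ as a positive combination of such elements, then we make the vectors orthogonal, and finally we pass from classes to bundles.

\smallskip
\noindent{\em Step 1.} Start with $l=4$, and put
$$u:=(1,1,-1,-1),\qquad \Lambda:=\{tu: t=2,\dots,6\},\qquad \Sigma:=\{\pm1\}^4.$$
Since $E(tu)$ is a polynomial of degree four in $t$, for every real $t$ it is a linear combination of the five elements $E(\lambda)$, $\lambda\in\Lambda$. This applies in particular to $E(0)=1$. The sixteen elements $E(v)$, $v\in\Sigma$, form a basis of $K_0((\Pp^1)^4)\otimes\RR$, and their sum is $16$. Hence, for a small $\eta>0$, we can write
\begin{equation}\label{eq:z}
z:=1-\eta\sum_{\lambda\in\Lambda}E(\lambda)=\sum_{v\in\Sigma}p_vE(v)=\sum_{\lambda\in\Lambda}\nu_\lambda E(\lambda),
\end{equation}
with all $p_v>0$ and with $\nu_\lambda\in\RR$. Choose an integer $w\ge1$ such that $\eta+\nu_\lambda/w>0$ for all $\lambda$.

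Let $Y:=(\Pp^1)^{4w}$. We view vectors in $\RR^{4w}$ as made of $w$ blocks of length four, and we write $E_i$, $z_i$ for $E$, $z$ in the variables of the $i$-th block. Put
$$\mathcal A_0:=(\Sigma\cup\Lambda)^w\setminus\Sigma^w\subset\RR^{4w}.$$

\begin{claim}\label{cl:pos}
One has $1=\sum_{a\in\mathcal A_0}c_aE(a)$, with all $c_a>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:pos}]
Expand the product $1=\prod_{i=1}^w\big(z_i+\eta\sum_\lambda E_i(\lambda)\big)$. By \eqref{eq:z}, the term $z_1\cdots z_w$ equals
$$\frac1w\sum_{i=1}^w\sum_{\lambda\in\Lambda}\nu_\lambda E_i(\lambda)\prod_{j\ne i}z_j.$$
After this substitution, every term has at least one factor $E_i(\lambda)$. The terms with exactly one such factor have coefficient $\eta+\nu_\lambda/w>0$, and the others have a power of $\eta$ as coefficient. It remains to replace each $z_j$ by $\sum_vp_vE_j(v)$.
\end{proof}

\noindent{\em Step 2.} Let $\mathcal S$ be the real span of the $E(a)$, $a\in\mathcal A_0$. By Step 1, $\mathcal S$ contains $E(a)$ for every real vector $a$ having a block proportional to $u$. Claim \ref{cl:pos} says that $1$ is an interior point, in $\mathcal S$, of the convex cone generated by the $E(a)$, $a\in\mathcal A_0$. This remains true if we move the generators slightly inside $\mathcal S$, or add further generators from $\mathcal S$.

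In each $a\in\mathcal A_0$, replace each block $tu\in\Lambda$ by $t'u$, where $t'\in(1,7)$ is a rational number close to $t$, and all the numbers $t'$ used are distinct. Then add the five vectors $b_j:=(7ju,0,\dots,0)$, $1\le j\le5$. Call $\mathcal A$ the resulting set. An interior point of a finitely generated cone is a combination of all the generators with positive coefficients, and these can be taken rational when the data are rational. So
\begin{equation}\label{eq:rel1}
\sum_{a\in\mathcal A}n_aE(a)=n_1
\end{equation}
for some integers $n_a>10$ and $n_1>0$. Since $E(b_j)$ is a polynomial of degree four in $j$,
$$5E(b_1)-10E(b_2)+10E(b_3)-5E(b_4)+E(b_5)=1.$$
Adding this to \eqref{eq:rel1}, we get positive integers $n'_a$ with
\begin{equation}\label{eq:rel2}
\sum_{a\in\mathcal A}n'_aE(a)=n_1+1.
\end{equation}

Let $a\in\mathcal A$ and $a'\in\mathcal A\cup\{0\}$ be distinct. The vector $a$ has a block $tu$ with $t>1$. The corresponding block of $a'$ is zero, or lies in $\Sigma$, or is $t'u$ with $t'\ne t$. In each case, $a-a'$ has two positive and two negative coordinates in that block. So, if $c>0$ is a common denominator for $\mathcal A$, the set $\mathcal M:=\{\Oc(ca):a\in\mathcal A\}$ satisfies (i).

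\smallskip
\noindent{\em Step 3.} Put $\Rc_1:=\bigoplus\Oc(ca)^{\oplus n_a}$ and $\Rc_2:=\bigoplus\Oc(ca)^{\oplus n'_a}$. Applying the substitution $h_i\mapsto ch_i$ to \eqref{eq:rel1} and \eqref{eq:rel2} gives $[\Rc_1]=n_1$ and $[\Rc_2]=n_1+1$.

Let $r$ be large, and apply Lemma \ref{lem:stable}, first with $L$ a summand of $\Rc_1$ and then with $L=\Oc_Y$. It shows that a direct summand $\Rc_1$ or $\Rc_2$ can be replaced by the trivial bundle of the same rank, without changing the $\approx$-class, whenever the complementary summand contains $\Rc_1^{\oplus r}$ or $\Oc_Y^{\oplus r}$. Define
$$\Rc:=\Rc_1\oplus\Rc_1^{\oplus2r},\qquad\Rc':=\Rc_2\oplus\Rc_1^{\oplus2r},\qquad n:=(2r+1)n_1.$$
In each of these bundles we replace the first $r+1$ summands, one at a time, by using the last $r$. Then we replace the last $r$ by using the trivial summands just obtained. This proves (ii), and $n>\dim Y+1$ for $r$ large.
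\end{proof}

\begin{theo}\label{thm:toric}
With $Y=(\Pp^1)^{4w}$ and $n$ as above, $Y\times\Pp^{n-1}$ is deformation equivalent to infinitely many pairwise non-isomorphic rigid, smooth, projective toric varieties.
\end{theo}

\begin{proof}
For an integer $p\ge1$, let $\Rc_{(p)}$ be the pull-back of $\Rc$ under the endomorphism of $Y$ which raises each coordinate to the $p$-th power. It is a sum of line bundles, so $\Pp(\Rc_{(p)})$ is toric, and $\Rc_{(p)}\approx\Oc_Y^{\oplus n}$.

The multidegrees of the summands are those of $\Rc$ multiplied by $p$. The sign condition checked in Step 2 is therefore preserved, so $H^1(\End\,\Rc_{(p)})=0$. By Lemma \ref{lem:rigid}, $\Pp(\Rc_{(p)})$ is rigid.

Consider the largest coordinate of a difference of two such multidegrees. This number is unchanged by twists and by automorphisms of $Y$, and it is $p$ times a positive constant. By Lemma \ref{lem:iso}, the varieties $\Pp(\Rc_{(p)})$ are pairwise non-isomorphic.
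\end{proof}

\section{Vector bundles associated to configurations of divisors}\label{S:conf}

\subsection{From cubes to bundles}

Let $\Xi=\{1,\dots,m\}$. An {\em $m$-cube} $\Dc$ on a scheme $W$ is a commutative diagram of vector bundles $\Dc(U)$, for $U\subseteq\Xi$, and of morphisms of sheaves $\Dc(U)\to\Dc(U')$, for $U\subseteq U'$. Bundles of rank zero are allowed. Put
$$F_m:=\Fl_5\times\Fl_6\times\dots\times\Fl_{m+4},\qquad N_U:=\bigotimes_{i\in U}N_{i+4}.$$
The factors are taken pairwise non-isomorphic so that automorphisms cannot permute them.

\begin{prop}\label{prop:cube}
For every scheme $W$ of finite type over $\CC$ there is a fully faithful functor $\Phi_m$ from $m$-cubes on $W$ to vector bundles on $W\times F_m$. It is defined over $\QQ$, it commutes with base change in $W$, and it has the following properties:
\begin{itemize}
\item[(i)] $\Phi_m(\Dc)$ has a filtration by subbundles with quotients $\Dc(U)\boxtimes N_U$, $U\subseteq\Xi$;
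\item[(ii)] $g^*\Phi_m(\Dc)\cong\Phi_m(\Dc)$ for all $g\in PGL_5\times\dots\times PGL_{m+4}$;
\item[(iii)] every vector bundle on $W_\eps\times F_m$ which restricts to $\Phi_m(\Dc)$ is isomorphic to $\Phi_m(\wt\Dc)$, for some $m$-cube $\wt\Dc$ on $W_\eps$ whose restriction to $W$ is isomorphic to $\Dc$.
\end{itemize}
\end{prop}

\begin{proof}
Consider first a single factor $\Fl_q$, and write $N=N_q$. By \eqref{eq:cohN} there is a non-split extension $0\to N\to\mathcal U\to\Oc\to0$, which we choose defined over $\QQ$. For a morphism $\varphi:A\to A'$ of vector bundles on $W$, let $\Phi(\varphi)$ be the push-out of $A\boxtimes\mathcal U$ along $A\boxtimes N\to A'\boxtimes N$. This is functorial in $\varphi$, it commutes with base change, and it gives an exact sequence
\begin{equation}\label{eq:ext}
0\to A'\boxtimes N\to\Phi(\varphi)\to A\boxtimes\Oc\to0.
\end{equation}
For any bundles $A,A'$ on $W$, \eqref{eq:cohN} and the K\"unneth formula give
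\begin{gather*}
{\rm Hom}(A\boxtimes\Oc,A'\boxtimes N)={\rm Hom}(A'\boxtimes N,A\boxtimes\Oc)=0,\\
{\rm Ext}^1(A\boxtimes\Oc,A'\boxtimes N)\cong{\rm Hom}(A,A'),
\end{gather*}
and the class of \eqref{eq:ext} corresponds to $\varphi$. By the two vanishings, a morphism $\Phi(\varphi)\to\Phi(\psi)$ respects the sequences \eqref{eq:ext} and is determined by the induced pair of maps. Such a pair comes from a morphism if and only if it is compatible with the extension classes, that is, if and only if it commutes with $\varphi$ and $\psi$. Hence $\Phi$ is fully faithful. Since $h^1(N)=1$, the pull-back of $\mathcal U$ by an element of $PGL_q$ is isomorphic to $\mathcal U$ as an extension, which gives (ii).

For (iii), let $\wt\Gc$ on $W_\eps\times\Fl_q$ restrict to $\Phi(\varphi)$, and let $\pi$ be the projection to $W_\eps$. On each closed fiber of $\pi$, the bundle $\wt\Gc\otimes N^{-1}$ has no higher cohomology, and its sections span a trivial subbundle of rank ${\rm rk}\,A'$. By cohomology and base change, $\wt A':=\pi_*(\wt\Gc\otimes N^{-1})$ is locally free and $\wt A'\boxtimes N\to\wt\Gc$ is a subbundle. The quotient is trivial on each closed fiber. As $\Oc_{\Fl_q}$ has no higher cohomology, the quotient is of the form $\wt A\boxtimes\Oc$. By the description of ${\rm Ext}^1$ above, $\wt\Gc\cong\Phi(\wt\varphi)$ for some $\wt\varphi:\wt A\to\wt A'$. The restriction of $\wt\varphi$ is isomorphic to $\varphi$ by full faithfulness.

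An $m$-cube is a morphism $\Dc^0\to\Dc^1$ of $(m-1)$-cubes. Define inductively
$$\Phi_m(\Dc):=\Phi\big(\Phi_{m-1}(\Dc^0)\to\Phi_{m-1}(\Dc^1)\big),$$
where $\Phi$ is taken for the base $W\times F_{m-1}$ and for $q=m+4$. Full faithfulness, (i) and (ii) follow by induction. In (iii), the given bundle is $\Phi(\wt\varphi)$ by the case of one factor. By induction, the source and the target of $\wt\varphi$ come from $(m-1)$-cubes on $W_\eps$. By full faithfulness of $\Phi_{m-1}$, the map $\wt\varphi$ comes from a morphism between them.
\end{proof}

\subsection{From configurations to cubes}

Let $T:=\Pp^1\times\Pp^1$. A {\em configuration} on $T$ consists of effective divisors $D_1,\dots,D_s$, possibly zero, and of $t$ triples $(J_{j1},J_{j2},J_{j3})$ of subsets of $\{1,\dots,s\}$. We write $D_J:=\sum_{i\in J}D_i$, and we always make the following:

\begin{ass}\label{ass:conf}
\begin{itemize}
\item[(i)] Each $J_{jl}$ has at least two elements, none of these $3t$ sets is contained in another, and their union is $\{1,\dots,s\}$. The three sets of each triple are pairwise disjoint.
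\item[(ii)] If $i\ne i'$ belong to the same $J_{jl}$, then $D_i$ and $D_{i'}$ have no common component.
\item[(iii)] For each $j$, the divisors $D_{J_{j1}},D_{J_{j2}},D_{J_{j3}}$ are three distinct members of a pencil.
\end{itemize}
\end{ass}

\begin{dfntn}\label{def:rigconf}
A first order deformation of the configuration consists of relative effective Cartier divisors $\wt D_i\subset T_\eps$ extending the $D_i$, such that for each $j$ an equation of $\wt D_{J_{j3}}$ is a $\CC[\eps]$-linear combination of equations of $\wt D_{J_{j1}}$ and $\wt D_{J_{j2}}$. The configuration is rigid if every first order deformation becomes the constant one after an infinitesimal automorphism of $T$.
\end{dfntn}

By Assumptions \ref{ass:conf}-(iii), the two coefficients of such a combination are units.

Put $m:=s+t$, and denote the last $t$ elements of $\Xi=\{1,\dots,m\}$ by $v_j$, one for each triple. Call {\em closed} the following subsets of $\Xi$:
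$$\mbox{the proper subsets of the } J_{jl},\qquad J_{jl}\cup\{v_j\},\qquad\{v_j\},\qquad\Xi.$$
By Assumptions \ref{ass:conf}-(i), all singletons are closed and intersections of closed sets are closed. So each $U\subseteq\Xi$ lies in a smallest closed set $\overline U$.

We define a cube $\Dc$ on $T$, starting with the closed sets. If $U$ is of one of the first two kinds, let $J:=U\cap\{1,\dots,s\}$ and $\Dc(U):=\Oc_T(D_J)$, with the natural inclusions as arrows. Thus $\Dc(\emptyset)=\Oc_T$. Let $\Dc(\Xi):=0$. Finally let
$$\Dc(\{v_j\}):=\Oc_T(D_{J_{j1}})\oplus\Oc_T(D_{J_{j2}}).$$
Let $\theta_l$ be the canonical section of $\Oc_T(D_{J_{jl}})$. The arrow from $\Dc(\emptyset)$ to $\Dc(\{v_j\})$ is $(\theta_1,\theta_2)$. The arrows from $\Dc(\{v_j\})$ to $\Dc(J_{jl}\cup\{v_j\})$ are the two projections for $l=1,2$. For $l=3$ the arrow is the unique morphism sending $(\theta_1,\theta_2)$ to $\theta_3$, given by Assumptions \ref{ass:conf}-(iii). This diagram is commutative, and we extend it to all subsets by $\Dc(U):=\Dc(\overline U)$. The bundle {\em associated} to the configuration is
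$$\Gc:=\Phi_m(\Dc)\quad\mbox{on } T\times F_m.$$
Its rank depends only on the sets $J_{jl}$, and not on the divisors.

\begin{prop}\label{prop:G}
The bundle $\Gc$ is simple. If the configuration is rigid, then $\kappa_\Gc$ maps $H^0(T,T_T)$ onto $H^1(\End\,\Gc)$.
\end{prop}

\begin{proof}
An endomorphism of $\Dc$ acts on each line bundle $\Dc(U)$ by a scalar. All these scalars agree, because the arrows from $\Dc(\emptyset)$ are non-zero. Compatibility with the two projections shows that it acts on $\Dc(\{v_j\})$ by the same scalar. As $\Phi_m$ is fully faithful, $\Gc$ is simple.

By Proposition \ref{prop:cube}-(iii), a first order deformation of $\Gc$ comes from a cube $\wt\Dc$ on $T_\eps$ extending $\Dc$. It suffices to show that $\wt\Dc$ becomes isomorphic to the constant extension after an infinitesimal automorphism of $T$. The arrows $\wt\Dc(U)\to\wt\Dc(\overline U)$ are isomorphisms, since they are so modulo $\eps$. Hence we need only consider closed sets. As $H^1(\Oc_T)=0$, we may assume that $\wt\Dc(\emptyset)=\Oc_{T_\eps}$. Let $\wt\theta_U\in H^0(\wt\Dc(U))$ be the image of $1$, and let $\wt D_i$ be the divisor of $\wt\theta_{\{i\}}$, for $i\le s$.

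\begin{claim}\label{cl:div}
If $U$ is closed of one of the first two kinds and $J=U\cap\{1,\dots,s\}$, then the divisor of $\wt\theta_U$ is $\wt D_J$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:div}]
For $i\in J$, the arrow $\wt\Dc(\emptyset)\to\wt\Dc(U)$ factors through $\wt\Dc(\{i\})$. So $\wt\theta_U$ is locally divisible by an equation of $\wt D_i$. By Assumptions \ref{ass:conf}-(ii) and flatness over $\CC[\eps]$, this equation is not a zero divisor on $\wt D_{i'}$, for $i'\in J\setminus\{i\}$. Therefore $\wt\theta_U$ is divisible by the product of the equations. The quotient is a unit modulo $\eps$, hence a unit.
\end{proof}

The first two arrows from $\wt\Dc(\{v_j\})$ identify it with the direct sum of their targets, since they do so modulo $\eps$. By Claim \ref{cl:div}, the third arrow then expresses an equation of $\wt D_{J_{j3}}$ as a $\CC[\eps]$-linear combination of equations of $\wt D_{J_{j1}}$ and $\wt D_{J_{j2}}$. So $(\wt D_i)$ is a first order deformation of the configuration. By rigidity, we may assume that all the $\wt D_i$ are constant.

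Claim \ref{cl:div} now identifies each line bundle $\wt\Dc(U)$ with the constant extension of $\Dc(U)$, so that $\wt\theta_U$ is the canonical section. These sections are not zero divisors, so they determine the arrows between the line bundles, which are thus constant. Finally, the third arrow from $\wt\Dc(\{v_j\})$ is constant because $D_{J_{j1}}$ and $D_{J_{j2}}$ have linearly independent equations.
\end{proof}

\section{The configuration of an algebraic number}\label{S:alpha}

In this section we use the following data.

\begin{ass}\label{ass:alpha}
Let $\alpha\in\overline{\QQ}\setminus\ZZ$, and let $P\in\ZZ[x]$ be irreducible over $\QQ$, of degree $d\ge1$, with $P(\alpha)=0$. Let $S_3$ be a set of $2d+1$ integers at which $P'$ does not vanish. Let $k\ge2$ be an integer such that $S_3$ and $P(S_3)$ are contained in $[-k,k]$.
\end{ass}

Consider the subsets of $\Pp^1$
$$S^-:=\{-k,\dots,0\},\qquad S^+:=\{1,\dots,k,\infty\},\qquad S:=S^-\cup S^+,$$
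and let $\beta^\pm$ be binary forms of degree $k+1$, with rational coefficients, vanishing on $S^\pm$. Consider the self-maps of $\Pp^1$
$$f_0(x)=x,\qquad f_1(x)=x+1,\qquad f_2(x)=-x,\qquad f_3(x)=P(x),$$
and put $S_0=S_2:=S$ and $S_1:=S\setminus\{k\}$. For $0\le j\le3$, the map $f_j$ is \'etale along $S_j$, it sends $S_j$ into $S$, and
\begin{equation}\label{eq:many}
|S_j|\ge2\deg f_j+1.
\end{equation}
The {\em type} of a point $p\in S$ is the element $\tau=(\tau_0,\dots,\tau_3)$ of $\{+,-\}\times\{+,-,*\}^3$ given by $\tau_j=\pm$ if $p\in S_j$ and $f_j(p)\in S^\pm$, and by $\tau_j=*$ if $p\notin S_j$.

Let $x,y$ be the coordinates on $T$. We identify a divisor of bidegree $(a,0)$, resp.\ $(0,b)$, with a divisor on the $x$-line, resp.\ on the $y$-line. The configuration of $\alpha$ consists of the following divisors.
\begin{itemize}
\item On the $y$-line, $B^\pm:={\rm div}\,\beta^\pm$.
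\item On the $x$-line, the point $A_\alpha:=\{\alpha\}$ and, for each of the $54$ types $\tau$, the reduced divisor $A_\tau$ of the points of $S$ of type $\tau$.
\item On the $x$-line, for $0\le j\le3$, the effective divisors $C_j^\pm$ defined by
\begin{equation}\label{eq:pull}
f_j^*B^\pm=C_j^\pm+\sum_{\tau_j=\pm}A_\tau,
\end{equation}
where $A_\alpha$ is added to the right-hand side in the case of $f_3^*B^-$ (note that $f_3(\alpha)=0\in S^-$).
\item For $0\le j\le3$, the graph $\Gamma_j$ of $f_j$, and the effective divisor $H_j$ such that $\Gamma_j+H_j$ has equation
\begin{equation}\label{eq:pencil}
(f_j^*\beta^+)(x)\,\beta^-(y)-(f_j^*\beta^-)(x)\,\beta^+(y)=0.
\end{equation}
\end{itemize}
Thus $s=2+1+54+8+8=73$. There are $t=4$ triples, indexed by $0\le j\le3$. They correspond to the three divisors
$$f_j^*B^++B^-,\qquad f_j^*B^-+B^+,\qquad\Gamma_j+H_j,$$
where $f_j^*B^\pm$ is decomposed as in \eqref{eq:pull}. In particular $m=77$, and the sets $J_{jl}$ do not depend on $\alpha$.

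Assumptions \ref{ass:conf}-(i) hold because each $J_{jl}$ contains the index of a divisor, namely $C_j^\pm$ or $\Gamma_j$, which occurs in no other. Condition (iii) follows from \eqref{eq:pencil}. As for (ii), the summands in \eqref{eq:pull} have disjoint supports, since $f_j$ is \'etale along $S_j$, and $\alpha\notin S$ is a simple root of $P$. Moreover, for general $x$ the point $y=f_j(x)$ is not a critical point of $\beta^+/\beta^-$. So it is a simple root of \eqref{eq:pencil}, and $\Gamma_j$ is not a component of $H_j$.

\begin{prop}\label{prop:alpha}
With Assumptions \ref{ass:alpha}, the configuration of $\alpha$ is rigid.
\end{prop}

\begin{proof}
Take a first order deformation. By their bidegrees, $\wt A_\alpha$, $\wt A_\tau$, $\wt C_j^\pm$ come from the $x$-line, $\wt B^\pm$ come from the $y$-line, and $\wt\Gamma_j$ is the graph of a deformation $\wt f_j$ of $f_j$. Let $\wt\beta^\pm(y)$ be equations of $\wt B^\pm$. Let $\wt a_j^\pm(x)$ be equations of the sums of the deformed divisors on the right-hand side of \eqref{eq:pull}. By Definition \ref{def:rigconf}, the divisor $\wt\Gamma_j+\wt H_j$ has equation
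\begin{equation}\label{eq:pencildef}
\wt a_j^+(x)\,\wt\beta^-(y)-c_j\,\wt a_j^-(x)\,\wt\beta^+(y)=0,
\end{equation}
for some unit $c_j\in\CC[\eps]$. Restricting to $\wt\Gamma_j$ gives $\wt a_j^+\cdot\wt f_j^{\,*}\wt\beta^-=c_j\,\wt a_j^-\cdot\wt f_j^{\,*}\wt\beta^+$. Since $f_j^*B^+$ and $f_j^*B^-$ have disjoint supports, it follows that
\begin{equation}\label{eq:pulldef}
{\rm div}\,\wt a_j^\pm=\wt f_j^{\,*}\wt B^\pm.
\end{equation}

The divisors $A_\tau$ and $B^\pm$ are reduced. So each $p\in S$ extends to a $\CC[\eps]$-point $\wt p$ of the $x$-line, lying on the appropriate $\wt A_\tau$, and to a $\CC[\eps]$-point of the $y$-line, lying on $\wt B^+$ or $\wt B^-$. By \eqref{eq:pulldef}, for $p\in S_j$ the map $\wt f_j$ sends $\wt p$ to the extension of $f_j(p)$ on the $y$-line.

After an infinitesimal automorphism of the $y$-line, we may assume that $\wt f_0$ is the identity. Then the two extensions of each point of $S$ coincide. Applying one more infinitesimal automorphism to both lines, we may also assume that the extensions of $0,1,\infty$ are constant. Write $\wt p=p+\eps\omega_p$ for $-k\le p\le k$, so that $\omega_0=\omega_1=0$.

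The map $\wt f_2$ has degree one and fixes $0$ and $\infty$. So $\wt f_2(x)=-(1+\eps b)x$ for some $b\in\CC$. Evaluating it at the extensions of $1$ and of $-1$ gives $\omega_{-1}=-b$ and $\omega_{-1}=b$, respectively. Hence $\omega_{-1}=0$.

The map $\wt f_1$ has degree one, fixes $\infty$ and sends $0$ to $1$. So $\wt f_1(x)=(1+\eps b')x+1$ for some $b'\in\CC$, and
$$\omega_{p+1}=\omega_p+b'p\qquad\mbox{for } -k\le p<k.$$
Taking $p=-1$ gives $b'=0$. Therefore all the $\omega_p$ vanish, that is, $\wt A_\tau$ and $\wt B^\pm$ are constant.

The deformation $\wt f_j$ is given by a section of $f_j^*T_{\Pp^1}\cong\Oc_{\Pp^1}(2\deg f_j)$, which now vanishes on $S_j$. By \eqref{eq:many} this section is zero, so $\wt\Gamma_j$ is constant. By \eqref{eq:pulldef}, the $\CC[\eps]$-point $\wt A_\alpha$ is a root of $P$. It is constant because $P'(\alpha)\ne0$. Again by \eqref{eq:pulldef}, the $\wt C_j^\pm$ are constant. We can now take $\wt\beta^\pm=\beta^\pm$ and $\wt a_j^\pm=f_j^*\beta^\pm$. Since \eqref{eq:pencildef} holds on $\wt\Gamma_j$, we get $c_j=1$, so $\wt H_j$ is constant too.
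\end{proof}

\begin{rem}\label{rem:conj}
All the divisors of the configuration except $A_\alpha$ and $C_3^-$ are defined over $\QQ$, and these two are defined over $\QQ(\alpha)$. The conjugate of the configuration by $\sigma\in{\rm Aut}(\CC)$ is the configuration of $\sigma(\alpha)$, with the same $P$, $S_3$ and $k$.
\end{rem}

\section{Rigid varieties with prescribed field of moduli}\label{S:main}

\subsection{The varieties $X_\alpha$}

Fix $Y$, $n$, $\mathcal M$, $\Rc$, $\Rc'$ as in Proposition \ref{prop:R}, and put $F:=F_{77}$. In Assumptions \ref{ass:alpha} we choose from now on
\begin{equation}\label{eq:kbig}
k\ge|a_i|\quad\mbox{for all } \Oc(a)\in\mathcal M \mbox{ and all } i.
\end{equation}
Let $\Dc_\alpha$ be the cube of the configuration of $\alpha$, and let $\Gc_\alpha$ be the associated bundle on $T\times F$. Its rank $\rho>1$ does not depend on $\alpha$. By Proposition \ref{prop:cube}-(i),
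\begin{equation}\label{eq:Gsplit}
\Gc_\alpha\approx L_1\oplus\dots\oplus L_\rho,
\end{equation}
where the $L_\mu$ are the line bundles $\Oc_T(a,b)\boxtimes N_U$, with $\Oc_T(a,b)$ a summand of $\Dc_\alpha(U)$. Here
\begin{equation}\label{eq:ab}
0\le a\le d(k+1),\qquad0\le b\le k+1,
\end{equation}
and both upper bounds are attained.

On $\Pp^1$, two coprime forms of degree $a\ge0$ give an exact sequence $0\to\Oc(-a)\to\Oc^{\oplus2}\to\Oc(a)\to0$. So $\Oc(a)\oplus\Oc(-a)\approx\Oc^{\oplus2}$. Take the exterior product of $\Oc(a)\oplus\Oc(-a)$, of $\Oc(b)\oplus\Oc(-b)$, and of the right-hand sides of \eqref{eq:taut} for $5\le q\le81$. It is a sum of $4\prod_qq^2$ line bundles, it is $\approx$ to a trivial bundle, and it contains $\Oc_T(a,b)\boxtimes N_U$ as a summand. Doing this for each of $L_1,\dots,L_\rho$, we extend the list to $L_1,\dots,L_e$, with
\begin{equation}\label{eq:list}
L_1\oplus\dots\oplus L_e\approx\Oc^{\oplus e},\qquad e:=4\rho\prod_{q=5}^{81}q^2.
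\end{equation}
The integer $e$ does not depend on $\alpha$. Neither do the rational homogeneous manifolds
$$W:=T\times F\times Y^e,\qquad X_0:=W\times\Pp^{e(n+1)-1}.$$
Let $\Rc_\mu$, $\Rc'_\mu$ denote the pull-backs of $\Rc$, $\Rc'$ from the $\mu$-th copy of $Y$. On $W$ we define
\begin{equation}\label{eq:E}
\Ec_\alpha:=\Gc_\alpha\oplus\bigoplus_{\mu\le\rho}(L_\mu\otimes\Rc_\mu)\oplus\bigoplus_{\mu>\rho}(L_\mu\otimes\Rc'_\mu),\qquad X_\alpha:=\Pp(\Ec_\alpha).
\end{equation}

\begin{prop}\label{prop:X}
The variety $X_\alpha$ is rigid and deformation equivalent to $X_0$.
\end{prop}

\begin{proof}
By \eqref{eq:Gsplit}, Proposition \ref{prop:R}-(ii) and \eqref{eq:list},
$$\Ec_\alpha\approx\bigoplus_{\mu=1}^eL_\mu^{\oplus(n+1)}\approx\Oc_W^{\oplus e(n+1)}.$$
So $X_\alpha$ is deformation equivalent to $X_0$.

The bundle $\Ec_\alpha$ is the direct sum of $\Gc_\alpha$ and of line bundles $L_\mu\otimes M$, with $M\in\mathcal M$ pulled back from the $\mu$-th copy of $Y$. Consider the sheaf of homomorphisms between two of these summands, not both equal to $\Gc_\alpha$. If they correspond to the same pair $(\mu,M)$, this sheaf is $\Oc_W$. Otherwise it is an exterior product, one factor of which is a line bundle on a copy of $Y$ with $H^0=H^1=0$, by Proposition \ref{prop:R}-(i). In both cases its $H^1$ vanishes. Therefore
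$$H^1(W,\End\,\Ec_\alpha)=H^1(T\times F,\End\,\Gc_\alpha).$$
By Propositions \ref{prop:G} and \ref{prop:alpha}, the map $\kappa_{\Ec_\alpha}$ is surjective. We conclude by Lemma \ref{lem:rigid}.
\end{proof}

\subsection{Conjugate varieties are not isomorphic}

\begin{prop}\label{prop:noniso}
Let $\alpha,\alpha'$ be roots of $P$, and construct $X_\alpha$, $X_{\alpha'}$ with the same $S_3$ and $k$. If $X_\alpha\cong X_{\alpha'}$, then $\alpha=\alpha'$.
\end{prop}

\begin{proof}
We may assume that $d\ge2$. Since $n>\dim Y+1$ and $e>\dim(T\times F)$, the rank $e(n+1)$ is greater than $\dim W+1$. By Lemma \ref{lem:iso}, $\Ec_\alpha\cong g^*\Ec_{\alpha'}\otimes L$ for some $g\in{\rm Aut}(W)$ and some line bundle $L$. The bundles $\Gc_\alpha$ and $\Gc_{\alpha'}$ are simple, so they are the only indecomposable summands of rank greater than one. Hence
\begin{equation}\label{eq:isoG}
\Gc_\alpha\cong g^*\Gc_{\alpha'}\otimes L.
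\end{equation}
Moreover, $\Ec_\alpha$ and $\Ec_{\alpha'}$ have the same summands of rank one, and these are permuted by $g^*(-)\otimes L$.

\begin{claim}\label{cl:g}
The automorphism $g$ is the product of an automorphism of $Y^e$, of an element of $\prod_qPGL_q$ acting on $F$, and of an element $g_T=(g_1,g_2)\in PGL_2\times PGL_2$ acting on $T$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:g}]
To each factor $\Pp^1$ of $W$ attach the largest difference between the degrees, on that factor, of two summands of rank one. The permutation of the factors induced by $g$ preserves this number. By \eqref{eq:ab} it equals $2d(k+1)$ for the $x$-line and $2(k+1)$ for the $y$-line. By \eqref{eq:kbig} it is at most $2k$ for the factors of $Y^e$. So $g$ preserves each of the two factors of $T$.

The factors $\Fl_q$ are pairwise non-isomorphic, so $g$ preserves each of them. By Proposition \ref{prop:cube}-(i), the restriction of $\Gc_\alpha$ or $\Gc_{\alpha'}$ to any copy of $\Fl_q$ has a filtration with quotients $\Oc$ and $N_q$. Both occur, because the cube is non-zero at the empty set and at all singletons. By \eqref{eq:degN}, the degree of these bundles on $\ell_2$ lies strictly between $0$ and $\rho$. Their degree on $\ell_{q-2}$ is zero, as $q-2\ge3$. Twisting by $L$ changes degrees by multiples of $\rho$. So by \eqref{eq:isoG} the automorphism $g$ cannot exchange the classes of $\ell_2$ and $\ell_{q-2}$, and it acts on $\Fl_q$ through $PGL_q$.
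\end{proof}

Restrict \eqref{eq:isoG} to $T\times F\times\{{\rm pt}\}$. The two bundles have the same first Chern class, and $g$ acts trivially on the torsion-free group ${\rm Pic}(T\times F)$. So the restriction of $L$ is trivial. By Proposition \ref{prop:cube}-(ii) and full faithfulness, $\Dc_\alpha\cong g_T^*\Dc_{\alpha'}$. The $i$-th divisor of a configuration is the zero locus of the arrow $\Dc(\emptyset)\to\Dc(\{i\})$. Hence $g_T$ maps each divisor of the configuration of $\alpha$ to the corresponding one for $\alpha'$.

Since $g_T$ preserves $\Gamma_0$, we have $g_1=g_2$. Since it preserves $\Gamma_1$ and $\Gamma_2$, the map $g_1$ commutes with $x\mapsto x+1$ and with $x\mapsto-x$. The first condition makes $g_1$ a translation, and the second makes it the identity. Therefore $A_\alpha=A_{\alpha'}$.
\end{proof}

\begin{theo}\label{thm:main}
There is a rational homogeneous manifold $X_0$ with the following property. For every number field $K\subset\CC$ there exists a smooth, projective, rational variety $X$ such that:
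\begin{itemize}
\item[(i)] $H^1(X,T_X)=0$;
\item[(ii)] $X$ is deformation equivalent to $X_0$;
\item[(iii)] $X$ is defined over $K$, and its field of moduli is $K$.
\end{itemize}
\end{theo}

\begin{proof}
Write $K=\QQ(\alpha)$ with $\alpha\notin\ZZ$, and take $X:=X_\alpha$. It is rational, being a projective bundle over $W$. Properties (i) and (ii) are Proposition \ref{prop:X}. By Remark \ref{rem:conj} the cube $\Dc_\alpha$ is defined over $K$, and all the other ingredients of \eqref{eq:E} are defined over $\QQ$. So $X_\alpha$ is defined over $K$, and $X_\alpha^\sigma\cong X_{\sigma(\alpha)}$ for all $\sigma\in{\rm Aut}(\CC)$. By Proposition \ref{prop:noniso}, this variety is isomorphic to $X_\alpha$ if and only if $\sigma(\alpha)=\alpha$.
\end{proof}

As $X_0$ is defined over $\QQ$, its deformation class is stable under conjugation. So ${\rm Gal}(\overline{\QQ}/\QQ)$ acts on the isomorphism classes of the rigid members of this class.

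\begin{cor}\label{cor:galois}
The group ${\rm Gal}(\overline{\QQ}/\QQ)$ acts faithfully on the set of isomorphism classes of rigid varieties deformation equivalent to $X_0$. Every open subgroup is the stabilizer of one of them.
\end{cor}

\begin{proof}
The open subgroups are the groups ${\rm Gal}(\overline{\QQ}/K)$, with $K$ a number field. They are stabilizers by Theorem \ref{thm:main}, and their intersection is trivial.
\end{proof}

\section{Examples}\label{S:ex}

\noindent
(1) Two rigid varieties in one class occur already in dimension five. On $\Pp^2$, the Koszul complex
$$0\to\Oc\to\Oc(1)^{\oplus3}\to\Oc(2)^{\oplus3}\to\Oc(3)\to0$$
gives $\Oc\oplus\Oc(2)^{\oplus3}\approx\Oc(1)^{\oplus3}\oplus\Oc(3)$. The two projective bundles are rigid by Lemma \ref{lem:rigid}, and they are not isomorphic by Lemma \ref{lem:iso}. Sums of line bundles on $\Pp^2$ cannot give infinitely many examples in this way, because the second Chern character bounds the degrees of the summands. This bound is absent on a product of lines, where the hyperplane classes have square zero.

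\bigskip
\noindent
(2) Take $K=\QQ(\sqrt{-1})$, $P=x^2+1$, $S_3=\{-2,-1,1,2,3\}$, and any $k\ge10$ satisfying \eqref{eq:kbig}. The rigid variety $X_{\sqrt{-1}}$ is deformation equivalent to its complex conjugate $X_{-\sqrt{-1}}$, but not isomorphic to it. So it has no antiholomorphic automorphism, although it is deformation equivalent to a product of flag varieties and projective spaces.

\bigskip
\noindent
(3) For $d\ge2$, take $P=x^d-2$, $S_3=\{1,\dots,2d+1\}$, and any $k\ge(2d+1)^d$ satisfying \eqref{eq:kbig}. The roots of $P$ give $d$ pairwise non-isomorphic rigid varieties, which form one Galois orbit. As $d$ varies, all these varieties remain deformation equivalent, hence diffeomorphic, to $X_0$.

\end{document}
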